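# Permanent mobility constraints for Bose-Hubbard fracton defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defects of the checkerboard solid in the ring-exchange Bose-Hubbard model are immobile, move along a line, or move in the plane. This hierarchy rests on row and column conservation laws, which ordinary hopping destroys. We prove that a static superlattice built from the conserved charges makes the hierarchy permanent. For any sufficiently weak finite-range perturbation invariant under two-site translations, and with high probability over the superlattice, a single fracton stays in place, a lineon travels ballistically on its own line, and a bound pair of lineons spreads ballistically in the plane. These statements hold in the infinite interacting system, from every starting position, with an error that is small uniformly for all times. The perturbed Hamiltonian needs neither a symmetry nor topological order.

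## I. Introduction

The quasiparticles of a lattice system can be less mobile than its constituents. Fractons cannot move alone, lineons move along one axis, and composites may move freely [1]. In three-dimensional fracton codes these rules follow from topological order and share its stability [2]. In the two-dimensional models suited to quantum simulators they follow from conservation laws, which no experiment obeys exactly.

Giergiel, Lier, Surówka and Kosior [3] found all three kinds of mobility among the defects of a bosonic charge density wave (CDW) with ring exchange. They tested the effect of ordinary hopping numerically, on a $20\times20$ lattice and for a few ring-exchange times. Constrained defects of a checkerboard have since been predicted [4] and observed [5] in tilted lattices. A tilt is one case of a general remedy, in which conserved charges are added to the Hamiltonian with suitable weights [6,7]. The rigorous guarantees for such energetic protection are prethermal [8–10]. They cover broad classes of states, but expire after an exponentially or stretched-exponentially long time.

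Here we remove the time limit for single defects of the model of Ref. [3]. The difficulty is that one potential must do opposite things. Its dependence on $y$ must localize lineons that run along $x$, yet must not localize lineons that run along $y$, and likewise with the axes exchanged. We achieve this with a limit-periodic potential whose amplitudes and periods are both random. To our knowledge, this is the first proof that the full mobility hierarchy can survive symmetry breaking for infinite time in two dimensions.

The closest results concern single particles. Motion along special lines occurs in a quasiperiodic model [11] and has been proved for periodic waveguides [12]. Limit-periodic potentials can give localization [13] or extended states [14,15]. We borrow the construction of eigenfunctions from periodic approximants [14,15], hierarchical random amplitudes [16], and multiscale analysis [17]. The many-body part uses the Kirkwood-Thomas method [18] and the spectral flow [19,20]. The new steps are a transverse confinement estimate that holds for every longitudinal momentum, and an average over prime periods that controls Bragg scattering.

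## II. The model

We consider hard-core bosons on the square lattice with

$$H=H_R+U+\epsilon\Phi,\qquad H_R=V\sum_{\text{bonds }ij}(n_i-\tfrac12)(n_j-\tfrac12)-t_2\sum_{[ijkl]}b_i^\dagger b_j^\dagger b_kb_l .\tag{1}$$

The last sum moves two bosons from one diagonal of a $1\times2$ or $2\times1$ plaquette to the other. Up to a chemical potential, $H_R$ is the symmetric Hamiltonian of Ref. [3].

The perturbation $\Phi=\sum_i\Phi_i$ is any Hermitian interaction of fixed finite range, with $\|\Phi_i\|\le1$, that is invariant under translations by two sites. It need not conserve particle number. Nearest-neighbor hopping $t_1$ corresponds to $\epsilon=2|t_1|$.

The new term is the on-site potential

$$U=\mu(N_B-N_A)-\sum_{x,y}\Big[(-1)^x\big(g+v(x)\big)+(-1)^y\big(2g+u(y)\big)\Big]n_{x,y},\tag{2}$$

where $A$ is the sublattice with $x+y$ even. We use either of two settings, each with an energy scale $\Delta>0$:

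$$\text{weak: } g=\Delta\le V/30,\ \ \mu=6\Delta;\qquad \text{strong: } \Delta=V,\ \ g=3V,\ \ \mu=100V.\tag{3}$$

In both we assume

$$0<|t_2|\le\Delta/20,\qquad \|u\|_\infty,\|v\|_\infty\le\Delta/100.\tag{4}$$

The weak setting allows a potential of order $t_2\ll V$. The strong one includes the value $t_2=0.01V$ used in Ref. [3].

To define $u$ and $v$, set $P_n=2^{10^n}$ and $\lambda_n=P_n^{-\kappa}$, where $\kappa$ is a large constant. Draw independent primes $N_n$ uniformly from $[P_n,2P_n]$, and put $p_n=N_np_{n-2}$ with $p_{-1}=p_0=2$. Let $\xi_n$ be $p_n$-periodic sequences whose values within a period are independent and uniform in $[-1,1]$. Then

$$v=a\sum_{n\ \rm odd}\lambda_n\xi_n,\qquad u=a\sum_{n\ \rm even}\lambda_n\xi_n,\tag{5}$$

with $n\ge1$ and $0<a\sum_n\lambda_n\le\Delta/100$. This distribution does not depend on $\epsilon$ or $\Phi$.

## III. Symmetries of the model

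Ring exchange conserves $N_A$, $N_B$ and the particle number in each row and column [3]. The potential $U$ is a linear combination of these charges. At $\epsilon=0$ it therefore changes the evolution of a Fock state only by a phase.

Label a Fock state by the set $S$ of sites on which it differs from the CDW that fills $A$. We write $|S\rangle=\sigma_S^+|\emptyset\rangle$, where $\sigma_S^+$ is the product of $b_i$ over $S\cap A$ and $b_i^\dagger$ over $S\cap B$. After dropping a constant, the diagonal energy is

$$\frac V2|\partial S|+\sum_{(x,y)\in S}\Big[\mu+(-1)^y\big(g+v(x)\big)+(-1)^x\big(2g+u(y)\big)\Big],\tag{6}$$

where $|\partial S|$ counts the bonds leaving $S$. Let $\mathcal E(S)$ be its value at $u=v=0$.

In these variables the ring-exchange term $T$ moves two adjacent elements of $S$ by two sites, perpendicular to their bond, provided both target sites lie outside $S$. A configuration has at most $4|S|$ such moves, and at most 8 if $|S|\le4$. Written this way, $H_R$ is invariant under all lattice translations.

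Ordinary hopping creates or removes an adjacent pair. A formal second-order calculation, not used in our proofs, shows why protection is needed. Take $U=0$ and $t_1^2/V\ll|t_2|\ll V$. One vertical pair turns into another through the vacuum with amplitude $t_1^2/3V$. If the two pairs are disjoint and joined by $m$ bonds, passing through their union adds $-t_1^2/[(3-m)V]$.

The net amplitudes that change the row are $t_1^2/3V$ for a shift $(0,\pm1)$, and $-t_1^2/6V$ for $(0,\pm2)$ and $(\pm1,\pm1)$. Away from crossings with the band of horizontal pairs, the $k_y$-dependent part of the energy is

$$\frac{t_1^2}{3V}\big[2(1-\cos k_x)\cos k_y-\cos2k_y\big].\tag{7}$$

An unprotected lineon thus leaves its line in a time of order $V/t_1^2$.

## IV. Fracton excitations

We study nine species of defects, specified by a shape and by the parities that appear in the table. The number $f$ counts the directions of free motion.

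| Species | Sites | $\mathcal E$ | $f$ | Modulation $w$ |
|---|---|---|---|---|
| 4 fractons | $(x,y)$ | $2V+\mu+(-1)^yg+(-1)^x2g$ | 0 | $(-1)^yv(x)+(-1)^xu(y)$ |
| 2 vertical lineons | $(x,y),(x,y+1)$ | $3V+2\mu+(-1)^x4g$ | 1 | $(-1)^x[u(y)+u(y+1)]$ |
| 2 horizontal lineons | $(x,y),(x+1,y)$ | $3V+2\mu+(-1)^y2g$ | 1 | $(-1)^y[v(x)+v(x+1)]$ |
| 1 square | $2\times2$ block | $4V+4\mu$ | 2 | 0 |

We measure a coordinate of fixed parity in units of two sites. The positions of each species then form a lattice $q=(r,z)\in\mathbb Z^f\times\mathbb Z^d$, with $d=2-f$. Here $r$ is the free coordinate and $z$ the confined one, and $w$ depends only on $z$.

The settings (3) ensure the following **isolation property**. Each of the nine energies differs by at least $\Delta$ from $\mathcal E(S)$ for every configuration outside that species with $|S|\le4$. For $|S|\ge5$, $\mathcal E(S)$ exceeds all nine by at least $\Delta|S|$.

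In the weak setting, in units of $\Delta$, a site costs 3, 5, 7 or 9, and $V\ge30$. The fractons lie at $2V+\{3,5,7,9\}$, the lineons at $3V+\{8,10,14,16\}$, and the square at $4V+24$. The other sets with $|\partial S|=8$ are separated pairs, in $4V+[6,18]$, and connected triples, at $4V$ plus an odd integer. All remaining nonempty sets cost at least $5V+3|S|$. The only exceptions are nearly full sets on a large torus, for which the site costs alone suffice.

In the strong setting, in units of $V$, a site costs 91, 97, 103 or 109. The sectors $|S|=1,\dots,4$ are therefore well separated, and $91|S|\ge404+|S|$ for $|S|\ge5$. Within a sector, potential energies differ by multiples of 6, while interaction energies are integers differing by at most 4. This proves the property.

### A. Fracton eigenstates

At $\epsilon=0$ each species has energy $e(k)+w(z)$, with $k$ conjugate to $r$. Fractons have $e=\mathcal E$, and lineons have $e=\mathcal E-2t_2\cos k$ [3].

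The square was treated approximately in Ref. [3], but it can be solved exactly. It dissociates along either axis into two parallel pairs at distance $3,5,\dots$, at an extra cost $2V$. Put $c_j=2t_2\cos k_j$. At fixed $k$, the square is a site of energy $4V+4\mu-c_x-c_y$ attached to two half-chains with site energy $6V+4\mu$ and hoppings $-c_x$ and $-c_y$.

Write $e=6V+4\mu-\Gamma$. The bound state decays along chain $j$ with ratio $\zeta_j=2c_j/(\Gamma+\sqrt{\Gamma^2-4c_j^2})$. The equation at the junction reads $\sum_j\sqrt{\Gamma^2-4c_j^2}=2\Sigma$, with $\Sigma=2V+c_x+c_y$. Hence

$$e(k)=6V+4\mu-\sqrt{\Sigma^2+2(c_x^2+c_y^2)+(c_x^2-c_y^2)^2/\Sigma^2}.\tag{8}$$

By (4), $|\zeta_j|\le1/9$. If $\psi_0$ is the amplitude on the square, the Hellmann-Feynman formula gives $\partial e/\partial c_j=-|\psi_0|^2[1+2\zeta_j/(1-\zeta_j^2)]\le-1/2$. For both lineons and squares, therefore, $e$ is real analytic and

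$$\partial_je(k)=t_2\,\omega_j(k)\sin k_j,\qquad\omega_j\ge1.\tag{9}$$

### B. Dressed defects

For $\epsilon\ne0$ the ground state contains a finite density of virtual defects. Nevertheless, each species has an exact one-particle description. For a kernel on the position lattice, define

$$\|K\|_s=\sum_{q'}(1+|q'|)^s\sup_q|K_{q,q+q'}|.$$

An operator is *almost local* if its tails decay faster than every power of the distance. Constants $C$ may depend on the fixed parameters and on the range of $\Phi$, but not on $\epsilon$, $u$, $v$ or the volume.

**Proposition.** For small $\epsilon$ and all $u,v$ obeying (4), $H$ has a unique gapped ground state on every large even torus. Let $|\Omega\rangle$ be its infinite-volume limit, with energy set to zero. Each species has orthonormal states $|q\rangle$, created from $|\Omega\rangle$ by almost local operators near $q$, that span an invariant subspace. There $H$ acts as

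$$h=e(k)+w(z)+K[u,v].\tag{10}$$

The kernel $K$ is covariant under two-site translations and satisfies, for every $s$,

$$\|K\|_s\le C_s\epsilon,\qquad\|K[u,v]-K[u',v']\|_0\le C\epsilon\big(\|u-u'\|_\infty+\|v-v'\|_\infty\big).\tag{11}$$

Moreover, $\big\||q\rangle-D_q^\dagger|\Omega\rangle\big\|\le C\epsilon$. For fractons and lineons, $D_q^\dagger$ is the bare operator $\sigma_S^+$. For squares it is an almost local operator, independent of $\epsilon$, $\Phi$, $u$ and $v$, that creates a Wannier state of the band (8).

*Proof. Step 1: gaps.* Following Ref. [18], seek a ground state $e^{\Xi}|\emptyset\rangle$ with $\Xi=\sum_{S\ne\emptyset}\alpha_S\sigma_S^+$. Define

$$|\alpha|_0=\max_i\sum_{S\ni i}|\alpha_S|,\qquad|\alpha|_1=\max_i\sum_{S\ni i}|S||\alpha_S|.$$

Let $H^0=H_R+U$. Its diagonal is at least $2\Delta|S|$. A configuration has at most $4|S|$ moves, and at most 8 moves land on a given site. Thus $|T\alpha|_0\le12|t_2||\alpha|_1$, and so $|H^0\alpha|_0\ge\Delta|\alpha|_1$.

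Expand $e^{-\Xi}He^{\Xi}|\emptyset\rangle$ in nested commutators. Its nonvacuum components vanish when $H^0\alpha+F(\alpha)=0$. Here $F$ collects all terms from $\epsilon\Phi$, and the terms from $H^0$ of order at least two in $\Xi$.

The operators $\sigma_S^+$ commute with one another. The nested commutator of a local term supported on $Y$ with $\sigma^+_{S_1},\dots,\sigma^+_{S_m}$ therefore vanishes unless every $S_j$ meets $Y$. Acting on $|\emptyset\rangle$, it gives a vector of $\ell^1$ norm at most $C2^m$, supported on subsets of $Y\cup S_1\cup\dots\cup S_m$.

A given site must lie in $Y$ or in some $S_j$, and at most $C|S_j|$ sets $Y$ meet $S_j$. So the term of order $m$ has $|\cdot|_0$ norm at most $C^{m+1}|\alpha|_1^m/m!$, with an extra factor $\epsilon$ if it comes from the perturbation. On the ball $|\alpha|_1\le\delta\le1$ it follows that $|F|_0\le C(\epsilon+\delta^2)$, with Lipschitz constant $C(\epsilon+\delta)$. The contraction principle gives a solution with $|\alpha|_1\le C\epsilon$.

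Let $E_0$ be the corresponding eigenvalue and set $\tilde H=e^{-\Xi}He^{\Xi}-E_0$. Then

$$\tilde H|S\rangle=[\tilde H,\sigma_S^+]|\emptyset\rangle=H^0|S\rangle+R_S .$$

Only terms with $Y$ meeting $S$ contribute, so $\|R_S\|_{\ell^1}\le C\epsilon|S|$. Gershgorin's column theorem places the spectrum in discs centered at $\mathcal E(S)$. Their radii are at most $0.48\Delta+C\epsilon$ for $|S|\le4$, and $(0.22\Delta+C\epsilon)|S|$ otherwise.

By the isolation property, $E_0$ is the simple lowest eigenvalue. Each species gives a band with one state per position, separated from the rest of the spectrum by at least $\Delta/50$. The same holds for all smaller $|t_2|$ and $\epsilon$, including zero.

*Step 2: dressing.* We use Proposition 2.4 and Corollary 2.8 of Ref. [20]. Given a lower bound on the gap, there is an odd function $\mathcal F$, decaying faster than every power, such that the flow

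$$\partial_s\mathcal U=i\mathcal D(s)\,\mathcal U,\qquad\mathcal D(s)=\int d\tau\,\mathcal F(\tau)\,e^{i\tau H(s)}H'(s)e^{-i\tau H(s)}\tag{12}$$

transports the projection onto any band isolated by that gap along a smooth path $H(s)$. First switch on $t_2$, obtaining $\mathcal U_0$. Then switch on $\epsilon$, obtaining $\mathcal U_1$. Define $|q\rangle=\mathcal U_1\mathcal U_0|S_q\rangle$, where $S_q$ is the configuration at position $q$.

Since $U$ commutes with both parts of $H_R$, it drops out of the first flow. Thus $\mathcal U_0$ is translation invariant, independent of $u,v$, and commutes with $U$. It is the identity for $|S|\le2$, because there $T$ commutes with $H_R$ and $\mathcal F$ is odd. It maps plane waves of squares to the bound states (8), up to finite-size corrections that vanish in the limit. Hence $h=e+w$ at $\epsilon=0$. For squares we take $D_q^\dagger=\mathcal U_0\sigma^+_{S_q}\mathcal U_0^\dagger$.

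*Step 3: locality.* Measure an operator near site $i$ by the norms $\|O\|+\sup_R(1+R)^s\|O-O_R\|$, where $O_R$ is its normalized partial trace outside distance $R$ from $i$. An *interaction* is a sum over sites of terms bounded uniformly in each of these norms. We use three standard consequences of the Lieb-Robinson bound, all uniform in the volume [20,21]:

- Commutation with an interaction, and evolution under one for a bounded time, are bounded operations for this family of norms.
- For evolution under a finite-range Hamiltonian, the bounds grow at most polynomially in time.
- These operations have infinite-volume limits.

On the second path, $\mathcal D$ is therefore an interaction of size $O(\epsilon)$. This gives $\|\mathcal U_1^\dagger D_q^\dagger\mathcal U_1-D_q^\dagger\|\le C\epsilon$, which proves the last assertion. Also,

$$\mathcal K:=\mathcal U_1^\dagger H\mathcal U_1-H^0=\int_0^1ds\;\mathcal U_1(s)^\dagger\big(\epsilon\Phi+i[H(s),\mathcal D(s)]\big)\mathcal U_1(s)$$

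is an interaction of size $O(\epsilon)$. Now interpolate linearly between two potentials that differ by $\delta$ in supremum norm. By Duhamel's formula, the derivative of $\mathcal D$ contains one extra commutator with an on-site interaction of size $O(\delta)$. The derivatives of $\mathcal D$, and hence of $\mathcal K$, are thus interactions of size $O(\epsilon\delta)$.

The vacuum is an eigenvector of $\mathcal K$ with eigenvalue $E_0$, so

$$K_{qq'}=\langle S_q|\,[\,\mathcal U_0^\dagger\mathcal K\,\mathcal U_0,\sigma^+_{S_{q'}}]\,|\emptyset\rangle .$$

The commutator is almost local near $q'$. Its truncation to a ball that misses $S_q$ has zero matrix element. This proves both bounds in (11).

The kernel has a covariant infinite-volume limit. At fixed $\tau$, both sides of $\langle q|e^{-i\tau(H-E_0)}|q'\rangle=(e^{-i\tau h})_{qq'}$ converge. The limiting matrix is unitary, so the subspace remains invariant. ∎

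The dressed labels describe physical positions. The same truncation argument shows that $\langle q|n_j|q'\rangle-\delta_{qq'}\langle\Omega|n_j|\Omega\rangle$ decays faster than every power of the distances from $j$ to $q$ and to $q'$. A superposition of dressed states on one line therefore disturbs the density only near that line.

### C. Time evolution of localized dislocations

Below, $dk$ is the normalized measure on the $f$-dimensional Brillouin zone, which is a single point when $f=0$.

**Theorem.** Fix the parameters (3), (4) and the range of $\Phi$. For every sufficiently large $\kappa$ and every allowed $a$, there are $\nu,\epsilon_0>0$ with the following property. For each $\Phi$ and each $0<\epsilon<\epsilon_0$, with probability at least $1-\epsilon^\nu$ over the superlattice (5),

$$\sup_{\tau\in\mathbb R}\Big\|e^{-i\tau H}D^\dagger_{r_0,z_0}|\Omega\rangle-\sum_r\psi_\tau(r-r_0)\,|r,z_0\rangle\Big\|\le\epsilon^\nu\tag{13}$$

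holds simultaneously for all nine species and all starting points $(r_0,z_0)$. Here

$$\psi_\tau(r)=\int dk\,e^{ik\cdot r-i\tau E_{z_0}(k)},\tag{14}$$

and $E_{z_0}$ is a real function such that $E_{z_0}-e$ has Lipschitz constant at most $\epsilon^\nu$.

The confined coordinate in (13) never changes, while the free coordinate spreads ballistically. Indeed, the characteristic function of $r/\tau$ in the state (14) is

$$\int dk\,e^{i\tau[E_{z_0}(k)-E_{z_0}(k-\eta/\tau)]}\;\longrightarrow\;\int dk\,e^{i\eta\cdot\nabla E_{z_0}(k)}\qquad(\tau\to\infty),$$

because a Lipschitz function is differentiable almost everywhere. The limiting velocities differ from those of the symmetric model by at most $\epsilon^\nu$.

## V. Proof of stability

### A. Scales

Fix a species. Let $h_n$ be the operator (10) with the sums (5) stopped at level $n$. It is periodic, with at most $p_np_{n-1}\le P_n^2$ sites per cell. Passing from $n$ to $n+1$ multiplies exactly one period by $N_{n+1}$. By (11),

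$$\|h-h_n\|_0+\|h_{n+1}-h_n\|_0\le C\lambda_{n+1}=C\lambda_n^{10}.\tag{15}$$

Let $n_0$ be the largest $n$ with $\epsilon\le\lambda_n^{101}$, and set $\beta=1/P_{n_0}$. Then $\beta\le\epsilon^{1/(1010\kappa)}$. Only levels $n\ge n_0$ are analyzed below.

The symbol $\Pi$ denotes a factor bounded by a numerical power of $P_n$, with exponent independent of $\kappa$. We first take $\kappa$ so large that $\Pi\le\lambda_n^{-1/10}$ wherever it occurs. We then take $\epsilon$ so small that constants can be absorbed into $\Pi$.

Let $\mathcal H_n(k)$ be the space of functions $\psi(r,z)$ for which $e^{-ik\cdot r}\psi$ has the level-$n$ periods in $r$. Its squared norm averages $|\psi|^2$ over $r$ and sums over $z$. We write $\psi(z)$ for the component at $z$. The norm $\|\cdot\|_0$ bounds operator norms on these spaces. After conjugation by $e^{ik\cdot r}$, our operators act on a fixed space and are $C$-Lipschitz in $k$, and $K$ is $C\epsilon$-Lipschitz.

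If level $n+1$ enlarges the period $p$ of a free direction $j$, then

$$\mathcal H_{n+1}(k)=\bigoplus_{m=0}^{N_{n+1}-1}\mathcal H_n(k+\theta_m),\qquad\theta_m=\frac{2\pi m}{N_{n+1}\,p}\,\hat e_j .\tag{16}$$

Otherwise $\mathcal H_{n+1}(k)=\mathcal H_n(k)$.

Let $B(z,R)\subset\mathbb Z^d$ be the box of radius $R$ around $z$. Let $1_I$ project onto $z\in I$, and let $h|_I$ be the compression of $h$ to the range of $1_I$. Only $K$ fails to commute with $1_I$. Put $L_n=P_{n-2}$ and $\Lambda_n=B(z_0,L_n)$. At level $n$, at most $P_n^2$ centers $z_0$ are inequivalent.

### B. Confined directions

Assume $d\ge1$. Call a box $I$ *resonant* for $(n,k,E)$ if $h_n|_I$, acting in $\mathcal H_{n+1}(k)$, has an eigenvalue within $\lambda_n^4$ of $E$.

**Lemma 1.**

(a) With probability at least $1-\lambda_n^{1/2}$, there are no $k,E,z_0$ for which $\Lambda_n$ contains $f+2$ disjoint resonant boxes.

(b) Fix $k$. With probability at least $1-\lambda_n$, for all $z_0$ and all boxes $I\subsetneq\Lambda_n$, the spectra of $h_n|_I$ and $h_n|_{\Lambda_n\setminus I}$ in $\mathcal H_n(k)$ are at least $\lambda_n^4$ apart.

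*Proof.* Condition on the primes and write $\lambda=\lambda_n$. The box $\Lambda_n$ is much shorter than $p_{n-1}$ and $p_n$. Any deformation $\sum_{i=1}^Js_i\eta_i$ of $(u,v)$ on this box, with $\|\eta_i\|_\infty\le1$ and $J\le3$, can therefore be produced by shifting the $M\le2P_n^2$ variables in $\xi_{n-1}$ and $\xi_n$.

Suppose an event meets every such $J$-parameter slice in a set of $s$-measure at most $\gamma$. Integrate its indicator over all shifts with $|s_i|\le a\lambda/(JM)$. These shifts enlarge the cube $[-1,1]^M$ by a volume factor at most $(1+1/M)^M<3$. Fubini's theorem gives

$$\mathbb P(\text{event})\le\Pi\,\lambda^{-J}\gamma.\tag{17}$$

For a lineon, any interval can be raised on its own. Indeed, $u(y)+u(y+1)=1_I(y)$ has a solution with $|u|\le1$, found recursively from the left. For a fracton, two disjoint boxes have disjoint projections on one axis, so they too can be raised independently.

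(a) Fix $k$, $E$, a choice of $J=f+2$ disjoint boxes, and one ordered eigenvalue in each. Raise box $i$ by $s_i$. By (11), its eigenvalue is $s_i$ plus a $C\epsilon$-Lipschitz function of $s$. The set of $s$ for which all $J$ eigenvalues lie within $C\lambda^4$ of $E$ thus has diameter $O(\lambda^4)$. By (17), this event has probability at most $\Pi\lambda^{3(f+2)}$.

There are $\Pi$ choices of centers, boxes and eigenvalues. The relevant energies are bounded, so it suffices to test a grid of $C\lambda^{-4(f+1)}$ points $(k,E)$. The total probability is at most $\Pi\lambda^{2-f}\le\lambda^{1/2}$.

(b) For a lineon, raise $I$ alone. For a fracton, raise both of its projections. In either case $w$ grows at rate $d$ on $I$, and at rate at most $d-1$ on the rest of $\Lambda_n$. The difference between an inner and an outer ordered eigenvalue then grows at rate at least $1-C\epsilon$. By (17) and a union bound, the failure probability is at most $\Pi\lambda^3$. ∎

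The next lemma surrounds every point by a wall that approximate eigenfunctions hardly cross.

**Lemma 2.** Suppose the event of Lemma 1(a) occurs at all levels above $n_0$. For every $n\ge n_0$ and all $k,E,z_0$, there is a box $I\subset\Lambda_n$ centered at $z_0$ such that every $\psi\in\mathcal H_{n+1}(k)$ satisfies

$$\|[h_{n+1},1_I]\psi\|\le\lambda_n^{100}\|\psi\|+\lambda_n^{-5}\|1_{\Lambda_n}(h_{n+1}-E)\psi\|.\tag{18}$$

*Proof.* For $n=n_0$ any box works, since $2\|K\|_0\le\lambda_{n_0}^{100}$. For $n>n_0$, write $\lambda=\lambda_n$ and $\ell=L_{n-1}$.

Consider the resonant boxes in $\Lambda_n$ of radius at most $\ell$. A maximal disjoint family of them has at most two members. All their centers therefore lie within $2\ell$ of at most two points. Since $L_n=\ell^{10}$, we can choose $R\in[L_n/4,L_n/2]$ so that none of these centers lies in the shell $\big||z-z_0|-R\big|\le100\ell$. Take $I=B(z_0,R)$.

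Let $z$ be in the shell, and first let $\psi$ belong to one summand of (16). The induction hypothesis supplies a box $I'$ centered at $z$, of radius at most $\ell$. This box is not resonant. Use the identity

$$(h_n|_{I'}-E)1_{I'}\psi=1_{I'}(h_n-E)\psi+1_{I'}[h_n,1_{I'}]\psi$$

together with (18) at level $n-1$, where $\lambda_{n-1}=\lambda^{1/10}$. The result is

$$\|\psi(z)\|\le\lambda^6\|\psi\|+2\lambda^{-9/2}\|1_{B(z,\ell)}(h_n-E)\psi\|.$$

This bound no longer refers to $I'$. Summing in quadrature extends it to all of $\mathcal H_{n+1}(k)$. By (15), we may replace $h_n$ by $h_{n+1}$ if we also replace $\lambda^6$ by $\lambda^5$.

Since $\ell=P_n^{1/1000}$, the bound (11) with a large fixed $s$ shows that hops longer than $\ell$ in $z$ have total norm at most $\lambda^{200}$. Apply the preceding estimate to $1_{B(z,2\ell)}\psi$. With $\rho=\|1_{\Lambda_n}(h_{n+1}-E)\psi\|+\lambda^{200}\|\psi\|$, we obtain

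$$\|\psi(z)\|\le\lambda^4\max_{|z'-z|\le2\ell}\|\psi(z')\|+2\lambda^{-9/2}\rho .$$

For $z$ within $\ell$ of the boundary of $I$, this can be iterated 26 times inside the shell. It gives $\|\psi(z)\|\le\lambda^{104}\|\psi\|+3\lambda^{-9/2}\rho$. Apart from the long hops, $[h_{n+1},1_I]\psi$ involves only these $\Pi$ sites. Equation (18) follows. ∎

### C. Free directions

Let $A_n(k)=h_n|_{\Lambda_n}$, acting in $\mathcal H_n(k)$. For $d=0$ no compression is needed. Let $\phi^0=e^{ik\cdot r}\delta_{z,z_0}$.

Call $k$ *regular* for $(n,z_0)$ if $|\sin k_j|\ge\beta$ for all $j$, and $A_n(k)$ has a unit eigenvector within $3\lambda_{n_0}^4$ of $\phi^0$. Two such vectors cannot be orthogonal, so their eigenvalue $E_n(k)$ is unique.

For regular $k$ and $k'$, remove the plane-wave factors and use

$$[E_n(k)-E_n(k')]\langle\phi',\phi\rangle=\langle\phi',[A_n(k)-A_n(k')]\phi\rangle .$$

Replacing both eigenvectors by $\phi^0$ gives

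$$|(E_n-e)(k)-(E_n-e)(k')|\le C\lambda_{n_0}^4|k-k'|.\tag{19}$$

**Lemma 3.** Suppose level $n+1$ enlarges a free period, and put $\delta=P_{n+1}^{-3}$. Call $k$ *bad* if, for some $z_0$, it is regular and $E_n(k)$ lies within $\delta$ of the spectrum of $A_n(k+\theta_m)$ for some $m\ne0$. The expected measure of the bad set is at most $P_n^{-3}$.

*Proof.* Condition on levels up to $n$. This fixes $A_n$, $E_n$ and the regular set, and leaves $N_{n+1}$ uniformly distributed. Fix $z_0$ and, if $f=2$, the momentum component other than $k_j$.

Let $Z(E)$ be the set of $k_j$ at which $A_n$ has an eigenvalue within $C\delta$ of $E$. Since $A_n$ has dimension at most $P_n^3$,

$$\int|Z(E)|\,dE\le C\delta P_n^3 .$$

The fractions $m/N$, with $0<m<N$ and $N$ a prime in $[P_{n+1},2P_{n+1}]$, are all distinct. They differ by at least $1/(4P_{n+1}^2)$, so the corresponding shifts are more than $2\delta$ apart. By Lipschitz continuity, each prime that makes $k$ bad contributes its own interval of length $\delta$ to $Z(E_n(k))$. The number of such primes is thus at most $|Z(E_n(k))|/\delta$.

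By (9) and (19), on each of the two arcs $|\sin k_j|\ge\beta$, regular points satisfy

$$|E_n(k)-E_n(k')|\ge\tfrac12|t_2|\beta\,|k_j-k_j'|.$$

Changing variables from $k_j$ to $E$ shows that the number of bad primes, integrated over $k$, is at most $CP_n^3/\beta\le CP_n^4$. Now sum over at most $P_n^2$ centers and divide by the number of available primes. By Chebyshev's estimate, that number is at least $P_n^{10}/(C\log P_n)$. ∎

### D. Eigenfunctions

At the initial level, $e+w$ has eigenvalues $e(k+\theta)+w(z)$, where $\theta$ runs over reciprocal vectors of the cell. We require, for all $z_0$ and all $z\in\Lambda_{n_0}$,

$$|e(k+\theta)+w(z)-e(k)-w(z_0)|\ge\lambda_{n_0}^4\quad\text{whenever }(\theta,z)\ne(0,z_0).\tag{20}$$

The cases $z\ne z_0$ are covered by Lemma 1(b) with $K=0$ and $I=\{z_0\}$.

For $z=z_0$, consider the functions $[e(k+\theta)-e(k)]/|\theta|$, together with the unit directional derivatives of $e$. They form a compact family in $C^\infty$. Each is analytic, and none vanishes identically, because (9) implies that $e$ has a unique minimum. Hence there is an integer $m\ge1$ such that, at every point, some directional derivative of order at most $m$ is bounded away from zero, uniformly over the family.

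We apply the sublevel estimate [22]: if $|F^{(j)}|\ge1$ on an interval, then $|\{|F|<\delta\}|\le C_j\delta^{1/j}$. Since $|\theta|\ge P_{n_0}^{-2}$, the momenta violating (20) at $z=z_0$ have measure at most $CP_{n_0}^2(P_{n_0}^2\lambda_{n_0}^4)^{1/m}$. This is below $\beta$ for large $\kappa$.

Let $G$ be the set of momenta that satisfy $|\sin k_j|\ge\beta$ and (20), obey the conclusion of Lemma 1(b) at every level, and are never bad in the sense of Lemma 3. Set $G=\emptyset$ if an event of Lemma 1(a) fails. Conditions that do not apply to the species are omitted. The set $G$ is the same for all $z_0$, and the estimates above give

$$\mathbb E\,|G^c|\le C\beta.\tag{21}$$

**Lemma 4.** For $k\in G$, every $z_0$ and every $n\ge n_0$, $A_n(k)$ has a simple eigenvalue $E_n$ at distance at least $\lambda_n^5$ from the rest of its spectrum. Its unit eigenvector $\phi_n$, chosen to have positive overlap with $\phi^0$, satisfies

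$$\|\phi_{n_0}-\phi^0\|\le\lambda_{n_0}^4,\qquad\|\phi_{n+1}-\phi_n\|\le\lambda_n^4,\qquad\|(h_n-E_n)\phi_n\|\le\lambda_n^4.\tag{22}$$

Also, $|E_{n+1}-E_n|\le C\lambda_{n+1}$.

*Proof.* At level $n_0$ this follows from (20) and $\|K\|_0\le\lambda_{n_0}^{100}$. Assume it up to level $n$, so that $k$ is regular there. Write $\lambda=\lambda_{n+1}$ and $h'=h_{n+1}$.

Since $k$ is not bad, $E_n$ remains simple, with gap $\lambda_n^5=\lambda^{1/2}$, in the larger space (16). By (15), $h'|_{\Lambda_n}$ has a simple eigenvalue $\tilde E=E_n+O(\lambda)$ with gap at least $\lambda^{1/2}/2$. Its eigenvector $\tilde\phi$ lies within $C\lambda^{1/2}$ of $\phi_n$. If $d=0$, this completes the step.

Otherwise we must enlarge the box. Take $I$ from Lemma 2 at energy $\tilde E$, so that

$$\|[h',1_I]\psi\|\le\lambda^{10}\|\psi\|+\lambda^{-1/2}\|1_{\Lambda_n}(h'-\tilde E)\psi\|.\tag{23}$$

Let $\chi=1_I\tilde\phi/\|1_I\tilde\phi\|$. The denominator exceeds $1/2$, so (23) gives $\|(h'-\tilde E)\chi\|\le2\lambda^{10}$. The gap in $\Lambda_n$ then implies $\|\chi-\tilde\phi\|\le C\lambda^{9}$. Both $A_{n+1}$ and $h'|_I$ have an eigenvalue within $2\lambda^{10}$ of $\tilde E$. By Lemma 1(b), the compression of $h'$ to $O=\Lambda_{n+1}\setminus I$ has none within $\lambda^4/2$ of $\tilde E$.

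Let $\psi$ be any unit eigenvector of $A_{n+1}$ with eigenvalue within $2\lambda^5$ of $\tilde E$. By (23), $\|[h',1_I]\psi\|\le3\lambda^{9/2}$. Thus $A_{n+1}-\tilde E$ maps each of $1_I\psi$ and $1_O\psi$ to a vector of norm at most $4\lambda^{9/2}$. The gap in $O$ gives $\|1_O\psi\|\le8\lambda^{1/2}$. The gap in $\Lambda_n$ bounds the part of $1_I\psi$ orthogonal to $\tilde\phi$ by $8\lambda^4$.

Every such $\psi$ is therefore nearly parallel to $\tilde\phi$. So the window contains exactly one eigenvalue, counted with multiplicity, and its gap is at least $2\lambda^5-2\lambda^{10}\ge\lambda^5$. Its eigenvector lies within $C\lambda^5$ of $\chi$, up to a phase. Fixing the phases changes these bounds only by constant factors, and (22) follows. ∎

### E. Dynamics

For $F\in L^2(G)$, define the lattice function $W_nF=\int_Gdk\,F(k)\phi_n(k)$. Define $W^0$ in the same way from $\phi^0$. It is the isometric Fourier transform onto the set $z=z_0$.

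Any measurable family $\varphi(k)\in\mathcal H_n(k)$ satisfies

$$\Big\|\int_Gdk\,F(k)\varphi(k)\Big\|_{\ell^2}\le P_n\,\sup_k\|\varphi(k)\|\;\|F\|.$$

To see this, expand $\varphi$ in the at most $P_n^2$ harmonics of the cell. Then apply Plancherel's identity to each harmonic and the Cauchy-Schwarz inequality to their sum.

By (22), $W_n$ therefore converges in norm to an operator $W$ with $\|W-W^0\|\le\lambda_{n_0}^3$. Likewise $\|h_nW_n-W_nE_n\|\le P_n\lambda_n^4\to0$, where $E_n$ acts by multiplication. The functions $E_n$ converge uniformly on $G$ to a limit $E_{z_0}$. Together with (15), this gives the exact relation

$$e^{-i\tau h}\,W=W\,e^{-i\tau E_{z_0}}\qquad\text{for all }\tau.\tag{24}$$

By (19), $E_{z_0}-e$ is $C\lambda_{n_0}^4$-Lipschitz on $G$. McShane's extension theorem extends it to the whole zone with the same constant.

Take $F=e^{-ik\cdot r_0}$ on $G$. The vector $WF$ differs from the state at $(r_0,z_0)$ by at most $|G^c|^{1/2}+\lambda_{n_0}^3$. For every $\tau$, the same quantity bounds the distance from $We^{-i\tau E_{z_0}}F$ to the comparison state in (13). By (24) and the Proposition, the left side of (13) is at most

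$$2|G^c|^{1/2}+2\lambda_{n_0}^3+C\epsilon .$$

By (21) and Markov's inequality, $|G^c|\le\beta^{1/2}$ for all nine species with probability at least $1-C\beta^{1/2}$. Since $\beta\le\epsilon^{1/(1010\kappa)}$, the theorem follows with $\nu=1/(5000\kappa)$. ∎

## VI. Experimental considerations

The added term is a static one-body potential. It consists of a checkerboard offset, a function of $x$ and a function of $y$. It requires no further interactions and no knowledge of the symmetry-breaking terms.

An experiment of finite duration needs only finitely many layers. If (5) is stopped at level $n$, the defect Hamiltonian is $h_n$. By (15), Eq. (13) then holds for the truncated model, with its own dressed states, up to an extra error $C|\tau|\lambda_{n+1}$. The number of layers needed to reach time $\tau$ thus grows only as $\log\log\tau$.

The proof gives very large values of $\kappa$ and of the periods, and very small values of $\nu$ and $\epsilon_0$. It establishes that permanent protection exists, but it does not supply realistic operating parameters.

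## VII. Conclusions and perspectives

We have shown that the zero-, one- and two-dimensional mobility of checkerboard defects can outlive the conservation laws that produce it. A superlattice that leaves the symmetric dynamics unchanged preserves all three behaviors for all times under weak periodic perturbations. Along the way we obtained the exact dispersion of the two-lineon bound state and the leading transverse motion of an unprotected lineon.

The theorem concerns one defect above the interacting ground state, and the exceptional set of superlattices may depend on the perturbation. It does not cover collisions, separated fracton pairs, or a finite density of defects. It also excludes spatially random perturbations, which are expected to localize a lineon along its line.

Two questions remain open. One is whether a single quasiperiodic modulation per axis can replace the hierarchy (5). The other is how the lifetime of the constraints diverges as the defect density tends to zero.
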